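\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\T}{^{\mathrm{T}}}
\newcommand{\kT}{k_{\mathrm{B}}T}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\bq}{{\bf q}}
\newcommand{\br}{{\bf r}}

\begin{document}
\title{Bounds on the large scale compressibility
of dense packings of size disperse spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove upper bounds on the compressibility $\chi_T(q)$ of packings of
size disperse spheres, in or out of equilibrium. They are controlled by
the relative distance $\Delta$ to the densest packing with the same size
distribution, from which chosen crystalline motifs may be excluded.
In any dimension, $\chi_T(q)$ is at most linear in $q$ and $\Delta$, with
a coefficient that stays finite under a standard clustering condition.
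In two dimensions a sum rule shows, with no condition on correlations,
that the compressibility of every homogeneous densest packing vanishes at
large scale. The hyperuniform field is the density of partial volumes,
which in general differs from the volume fraction. These results hold at
any polydispersity. We also show that the known moment expansion of the
compressibility, originally tested up to a polydispersity of 30\%, always
converges.
\end{abstract}

\maketitle

Hard particles that fill a container tightly have little freedom to
fluctuate. A region that is less dense than average must be compensated
by a denser one, and geometry limits how dense a region can be. For
particles of unequal sizes this picture is hard to make precise. The
limiting density depends on the local composition, a finite region can
exceed it, and the densest arrangements are known only in special cases.
Whether large scale fluctuations really vanish, a property called
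hyperuniformity~\cite{ts}, has therefore been examined mostly through
experiments and simulations.

For identical spheres at jamming, simulations gave a structure factor
that decays linearly at low wavevector~\cite{donev}. Berthier
{\it et al.}~\cite{berthier} found that in mixtures this role is played by
the compressibility. For concentrations ${\bf x}$ and a matrix of partial
structure factors ${\bf S}(q)$, it is defined by
\be
[\rho \kT \chi_T(q)]^{-1} = {\bf x}\T {\bf S}^{-1}(q)\, {\bf x},
\label{defchi}
\ee
with $\rho$ the number density. Their data for disks and spheres follow
\be
\chi_T(q) \propto q .
\label{linear}
\ee
They traced this to vanishing fluctuations of the volume fraction, seen
independently in Ref.~\cite{zachary}. For continuous size distributions
they introduced a perturbative expansion, which they tested up to a
polydispersity of about 30\%.

Later work has made the status of Eq.~(\ref{linear}) less clear. In larger
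simulations the decay stops at a finite wavevector~\cite{wu,ikeda}, and
exponents of $0.6$--$0.7$ are reported for disks~\cite{dam}. Godfrey and
Moore argued that hyperuniformity requires the complexity of the jammed
states to vanish~\cite{godfrey}. Very recently, Klatt
{\it et al.}~\cite{klatt} disproved the conjecture~\cite{ts} that strictly
jammed, saturated packings of identical spheres are hyperuniform. Jamming
alone thus cannot imply Eq.~(\ref{linear}). A refined conjecture for
``defect-free'' packings survives~\cite{refined}, but it needs a notion of
defect that applies to disordered states~\cite{klatt}. We know of no
packing condition that has been proved to make the compressibility of a
general mixture vanish.

Here, we obtain such a condition by replacing jamming with closeness to
the maximal density. Our first main result, Eq.~(\ref{main1}), holds in any
dimension $d$. When correlations cluster, it gives the linear law as an
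upper bound, together with a limit on the plateau at low $q$. The second,
Eq.~(\ref{main2}), assumes nothing about correlations, and implies that all
homogeneous densest disk packings have vanishing compressibility. Neither
requires knowing what the densest packings look like. We also identify
the hyperuniform field, and remove the restriction on polydispersity from
the expansion of Ref.~\cite{berthier}.

The systems we treat are hard spheres whose diameters $\sigma$ follow any
distribution $x(d\sigma)$, discrete or continuous, with a finite ratio of
largest to smallest diameter. An overbar denotes an average over $x$. To
prevent crystallization or demixing, one may also forbid any translation
invariant list of local motifs of two or more particles, for instance all
clusters of a given size that lie close to a piece of crystal. The list
may be empty. A configuration is admissible if it contains no overlap and
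no forbidden motif. We choose the unit of length so that no diameter, and
no distance within a motif, exceeds 1. Then removing particles preserves
admissibility, and so does joining two admissible configurations whose
centers are more than 1 apart.

A homogeneous packing is a translation invariant ensemble of admissible
configurations in infinite space. It need not be ergodic, isotropic or
thermal. Let $\rho_*$ be the supremum of the densities of homogeneous
packings with size distribution $x$. The density deficit is
\be
\Delta = 1 - \rho/\rho_* ,
\ee
and we call a packing densest if $\Delta=0$. By compactness, densest
packings exist whenever the forbidden motifs form an open set. We also
consider periodic boxes of volume $V$ holding $N$ given particles, and $x$
is then the distribution of their $N$ diameters.

It is useful to recast Eq.~(\ref{defchi}) as a minimum principle. For a
bounded real function $f$ of the diameter, let
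$\rho_f(\br)=\sum_j f(\sigma_j)\delta(\br-\br_j)$ and
$\delta\rho_f=\rho_f-\av{\rho_f}$, and define the spectrum
$I_f(\bq)=\av{|\delta\rho_f(\bq)|^2}/V$. The particle volume $f=v$ gives
the spectrum $I_v$ of the volume fraction. In infinite space
$I_f(\bq)d^dq$ is a positive measure that includes any Bragg
peaks~\cite{daley}. It is then averaged over a bin of wavevectors, as in a
measurement.

For a discrete mixture $I_f=\rho\,{\bf f}\T{\bf S}{\bf f}$, with ${\bf S}$
symmetrized over $\pm\bq$. The Cauchy-Schwarz inequality
$({\bf x}\T{\bf f})^2\le({\bf f}\T{\bf S}{\bf f})
({\bf x}\T{\bf S}^{-1}{\bf x})$ is saturated by
${\bf f}={\bf S}^{-1}{\bf x}$, so that
\be
\kT\chi_T(\bq)=\inf_{\bar f\neq0}\frac{I_f(\bq)}{(\rho\bar f)^2}.
\label{var}
\ee
This form needs no matrix inversion, and defines $\chi_T$ for singular
${\bf S}$ and for continuous distributions as well.

The expansion of Ref.~\cite{berthier} at order $a$ reads
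$[\rho\kT\chi_T^{(a)}]^{-1}={\bf m}_a\T{\bf S}_a^{-1}{\bf m}_a$. Here
${\bf m}_a$ and ${\bf S}_a$ contain the means and structure factors of the
weights $1,\epsilon,\ldots,\epsilon^a$, with
$\epsilon=\sigma/\bar\sigma-1$. By the same Cauchy-Schwarz step, this is
exactly Eq.~(\ref{var}) restricted to polynomials of degree at most $a$.
Consequently, at any polydispersity,
\be
\chi_T^{(0)}\ge\chi_T^{(1)}\ge\cdots,\qquad
\lim_{a\to\infty}\chi_T^{(a)}=\chi_T .
\label{conv}
\ee
The limit holds in each bin because polynomials are dense in $L^2(x)$ and
the binned $I_f$ is at most a constant times $\overline{f^2}$. To check the
latter, take a rapidly decaying $\psi(\br)$ with $|\psi(\bq)|\ge1$ in the
bin. The binned $I_f$ is bounded by a multiple of the mean of
$[\sum_j f_j\psi_j]^2\le\sum_j|\psi_j|\sum_j f_j^2|\psi_j|$, and the hard
cores bound $\sum_j|\psi_j|$. Since $v$ is a polynomial of degree $d$, we
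also have $\kT\chi_T^{(d)}\le I_v/\phi^2$, with $\phi=\rho\bar v$. Order
$a=d$ therefore detects a hyperuniform volume fraction however broad the
distribution.

To bound $\chi_T$ we need a good trial weight, which we construct from the
close packed volume. We say that a homogeneous packing has profile
$\nu(\sigma)$ if its density of particles with diameter in $d\sigma$ is
$\nu(\sigma)x(d\sigma)$. The set ${\cal K}\subset L^1(x)$ of all profiles
has three properties. It is convex, since ensembles can be mixed. With
$\nu$ it contains every $\nu'$ such that $0\le\nu'\le\nu$, since particles
can be removed at random. It contains every $\nu\ge0$ with $\bar\nu<1$,
since particles of random sizes can be put on a randomly shifted cubic
lattice of spacing larger than 1. Writing $y_+=\max(y,0)$, the functional
\be
{\cal V}(\nu)=\inf\{t>0:\ \nu_+/t\in{\cal K}\}
\ee
is therefore subadditive and positively homogeneous, with
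${\cal V}(\nu)\le\overline{\nu_+}$ and ${\cal V}(1)=1/\rho_*$. By the
Hahn-Banach theorem there is a linear functional that lies below
${\cal V}$ and equals it at $\nu=1$. Being at most $\overline{\nu_+}$, it
has the form $\overline{w\nu}$ with $0\le w(\sigma)\le1$. Hence
\be
\overline{w\nu}\le1\ \ \mbox{for all }\nu\in{\cal K},
\qquad \rho_*\bar w=1 .
\label{dual}
\ee

For a discrete mixture, ${\cal V}$ is the bulk close packed volume of
$N_i=x_i\nu_i$ particles of each species, and
$w_i=\partial{\cal V}/\partial N_i$ wherever the derivative exists. We
therefore call $w$ the partial volume, and write $W=\rho_w$ for its
density. Equation~(\ref{dual}) says that $\av{W}\le1$ for every profile,
while $\av{W}=1-\Delta$ in our packing. From Eq.~(\ref{var}),
\be
\kT\chi_T(\bq)\le I_w(\bq)/(1-\Delta)^2 .
\label{trial}
\ee

The key step turns the global bound $\av{W}\le1$ into a local one. Let
$g(\br)$ be a bounded continuous random field, jointly translation
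invariant with the packing. It may depend on the packing in any way. Set
$\tilde g(\br)=\max_{|{\bf u}|\le1}g(\br+{\bf u})$, and write $\av{Wg}$ for
the mean of $\sum_j w(\sigma_j)g(\br_j)$ per unit volume.

Fix a level $t$ and keep only the particles centered where $g>t$. Then take
a second, independent packing with distribution $x$ and deficit $\Delta'$,
and add those of its particles that are centered where $\tilde g\le t$. By
the definition of $\tilde g$, kept and added particles are more than 1
apart. The result is thus an admissible homogeneous packing, to which
Eq.~(\ref{dual}) applies:
\be
\av{W{\bf 1}_{g>t}}+(1-\Delta')\av{{\bf 1}_{\tilde g\le t}}\le1 ,
\ee
where ${\bf 1}$ is an indicator function. Letting $\Delta'\to0$ gives
\be
\av{W{\bf 1}_{g>t}}\le\av{{\bf 1}_{\tilde g>t}} .
\label{hall}
\ee
On average, the partial volumes of the particles in a region fit into that
region enlarged by one unit, even if the region is selected after
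inspecting the packing. Replacement arguments of this type are classical
for densest packings~\cite{fkk,bowen}, and Eq.~(\ref{hall}) resembles the
criterion for a point set to be a bounded displacement of a
lattice~\cite{laczkovich}.

We integrate Eq.~(\ref{hall}) over $t>-b$, with $b>0$, to get
$\av{W(g+b)_+}\le\av{(\tilde g+b)_+}$. Using $g\le(g+b)_+-b$ on the left and
$(\tilde g+b)_+\le(g+b)_++\tilde g-g$ on the right, we find
\be
\av{Wg}\le\av{(g+b)_+}-(1-\Delta)b+\av{\tilde g-g} .
\label{master}
\ee
Our two main results follow from two choices of $g$.

We first choose a plane wave. Take any one admissible configuration in a
periodic box, and a wavevector of the box with $0<q\le\pi$. We repeat the
configuration periodically and shift it by a uniform random vector,
together with $g=\cos(\bq\cdot\br+\alpha)$. At a given point the phase
$\theta$ of the wave is uniform in $[-\pi,\pi]$, and
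$\tilde g=\cos[(|\theta|-q)_+]$. Thus $\av{\tilde g-g}=(q+\sin q)/\pi$. For
$b=1$, the other two terms on the right of Eq.~(\ref{master}) add up to
$\Delta$. Maximizing the left side over $\alpha$, we obtain
\be
|W(\bq)|\le M\equiv V\left(\Delta+2q/\pi\right) .
\label{mode}
\ee
This holds for each configuration, so it limits the modulation of $W$ that
an external field of any strength can induce.

Now take any ensemble of such configurations, with the same particles and
the same box. Squaring Eq.~(\ref{mode}) would give a variance of order
$V^2$, which is too weak. We use instead the analytic structure of the
generating function, as in the derivation of central limit theorems from
Lee-Yang zeros~\cite{lprs,ms}. Let $X$ be the real or imaginary part of
$W(\bq)$, with cumulants $C_m$, and define the correlation volume
\be
\Omega(\bq)=\max_X\ \limsup_{m\to\infty}\left|C_m/m!\right|^{1/m}.
\label{omega}
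\ee
The series $F(z)=\sum_{m\ge1}C_mz^m/m!$ converges for complex
$|z|<1/\Omega$. There $e^{F(z)}=\av{e^{zX}}$, and Eq.~(\ref{mode}) gives
${\rm Re}\,F(z)\le M|{\rm Re}\,z|$. We integrate this inequality over the
circle $z=re^{i\theta}$, $r<1/\Omega$, with the nonnegative weight
$\cos^2\theta$. Only the term $m=2$ survives, and
\be
\frac{\pi}{4}C_2r^2\le Mr\int_0^{2\pi}|\cos\theta|^3d\theta=\frac83Mr .
\ee
Hence $C_2\le32M\Omega/(3\pi)$. Adding the two choices of $X$ gives
$I_w\le64M\Omega/(3\pi V)\le7M\Omega/V$, and Eq.~(\ref{trial}) yields our
first main result,
\be
\kT\chi_T(\bq)\le\frac{7\,\Omega(\bq)}{(1-\Delta)^2}
\left(\Delta+\frac{2q}{\pi}\right).
\label{main1}
\ee

This inequality holds for every ensemble, and is useful when $\Omega$
stays bounded as $V$ grows. The usual clustering condition is enough for
this. Suppose that the connected $m$-point correlations $u_m$ of $W$, self
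terms included, obey
\be
\int|u_m|\,d\br_1\cdots d\br_m\le V\,m!\,\Omega_0^{\,m-1}
\label{cluster}
\ee
for all $m\ge2$, with $\Omega_0$ independent of $V$. Since $C_m$ is the
integral of $u_m$ against a product of cosines or sines, we have
$\Omega(\bq)\le\Omega_0$ for all $\bq$. The compressibility then decays at
least linearly down to $q\sim\Delta$, and any plateau below this scale is
at most of order $\Omega_0\Delta$. Condition~(\ref{cluster}) does not
require exponential decay, and allows the $r^{-d-1}$ tail that accompanies
a linear spectrum.

The order of the plateau cannot be improved. Take a close packed crystal
of identical disks or spheres, and choose a fixed fraction $\Delta$ of its
sites at random to be vacant. In a large box, $I_w=w\Delta(1-\Delta)$ at low
$q$. The function $\av{e^{zX}}$ is proportional to an elementary symmetric
polynomial in the site variables $e^{zw\cos\bq\cdot\br}$ (or
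$e^{zw\sin\bq\cdot\br}$). Such polynomials do not vanish when all variables
have positive real part~\cite{choe}, so $\Omega\le2w/\pi$. For
$q\ll\Delta\ll1$, the two sides of Eq.~(\ref{main1}) then differ by less
than a factor 5.

Our second choice of $g$ avoids any assumption on correlations, by letting
the packing supply its own test field. Take a homogeneous packing and a
smooth even filter $K(\bq)\ge0$, supported in $q<1$, with
$(\Delta+3q^2)K\le1$. Let $g(\bq)=K(\bq)\,\delta W(\bq)$. The field $g(\br)$
has zero mean, and is bounded because of the hard cores. It is also band
limited, so its Taylor series converges everywhere. With
$\int_\bq=\int d^dq/(2\pi)^d$, we have
\begin{align}
A&\equiv\av{Wg}=\int_\bq KI_w ,\\
s_m^2&\equiv\av{|\nabla^mg|^2}=\int_\bq q^{2m}K^2I_w ,
\end{align}
where $|\nabla^mg|$ is the Euclidean norm of the tensor of $m$th
derivatives. All these integrals are finite, and $s_m\le s_1$ for $m\ge1$.
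Taylor expansion of $g(\br+{\bf u})$ therefore gives
\be
\av{\tilde g-g}\le\sum_{m\ge1}\frac{s_m}{m!}\le(e-1)s_1\le\sqrt3\,s_1 .
\ee
Next, $(g+b)_+\le(g+2b)^2/(4b)$. The remaining terms on the right of
Eq.~(\ref{master}) are thus at most $\Delta b+s_0^2/(4b)$, whose infimum
over $b$ is $\sqrt\Delta\,s_0$. Altogether,
\be
A\le\sqrt\Delta\,s_0+\sqrt3\,s_1
\le\sqrt{2(\Delta s_0^2+3s_1^2)}\le\sqrt{2A},
\ee
where the last step uses $(\Delta+3q^2)K^2\le K$. Hence $A\le2$. Letting
$K$ increase to $1/(\Delta+3q^2)$, we arrive at our second main result, the
sum rule
\be
\int_{q<1}\frac{d^dq}{(2\pi)^d}\,\frac{I_w(\bq)}{\Delta+3q^2}\le2 .
\label{main2}
\ee
It holds for every homogeneous packing.

The sum rule is decisive for disks, because $\int d^2q/q^2$ diverges at the
origin. Let $I_f[Q]$ be the average of $I_f$ over the bin $q<Q$, and
$\chi_T[Q]$ the corresponding compressibility. By Eq.~(\ref{var}), $\chi_T[Q]$
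is also an upper bound on the average of $\chi_T$ over any finer binning.
For $d=2$ and $\Delta=0$,
\be
\kT\chi_T[Q]\le I_w[Q]\le\frac1\pi\int_{q<Q}\frac{I_w}{q^2}\,d^2q
\ \xrightarrow[Q\to0]{}\ 0,
\label{vanish}
\ee
since the integral converges by Eq.~(\ref{main2}). Thus {\it every
homogeneous densest disk packing has vanishing compressibility, whatever
its size distribution and whichever local motifs are forbidden}.

The field $W$ is also hyperuniform in real space. Its variance in a
circular window of radius $R$ is $R^2\int d^2q\,J_1^2(qR)I_w/q^2$, with
$J_1$ a Bessel function. As $R\to\infty$, the part $q<1$ of this integral
vanishes by dominated convergence. The part $q\ge1$ is $O(1/R)$, because
$J_1^2(y)=O(1/y)$ and the spectrum has uniformly bounded weight in unit
squares~\cite{daley}. The variance is therefore $o(R^2)$.

For disks with $\Delta>0$, exchanging the order of integration shows that
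$\int_{\sqrt\Delta}^1I_w[Q]\,dQ/Q$ is at most
$\int_{q<1}d^2q\,I_w/[2\pi\max(q^2,\Delta)]$. Since
$4\max(q^2,\Delta)\ge\Delta+3q^2$, we obtain
\be
\int_{\sqrt\Delta}^1\frac{dQ}{Q}\,\kT\chi_T[Q]
\le\frac{16\pi}{(1-\Delta)^2}.
\label{log}
\ee
As $\Delta\to0$, the logarithmic average of the compressibility over this
range of scales falls at least as fast as $1/\ln(1/\Delta)$, uniformly over
all ways of preparing the packing. Equations~(\ref{vanish}) and (\ref{log})
also hold for spheres between parallel plates at any fixed separation.
The derivation is unchanged if heights are treated as internal variables
and densities are taken per unit area.

Let us turn to the interpretation of these bounds. The field whose
fluctuations they suppress is $W$, whereas Refs.~\cite{berthier,zachary}
singled out the volume fraction. The two are easily compared in a binary
mixture whose maximal volume fraction $\phi_*(x_1)=\rho_*\bar v$ has a
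derivative $\phi_*'$. By Eq.~(\ref{dual}), $1/\rho_*(y)\ge yw_1+(1-y)w_2$,
with equality at $y=x_1$. Hence $(1/\rho_*)'=w_1-w_2$, and
$\phi_*'=\rho_*(h_1-h_2)$ with $h=v-\phi_*w$. Since $\bar h=0$, we have
$\rho_h=(h_1-h_2)c$, where $c=x_2\rho_1-x_1\rho_2$ is the composition field
built from the partial densities. Therefore
\be
\rho_v(\bq)=\phi_*W(\bq)+(\phi_*'/\rho_*)\,c(\bq).
\ee
In a densest packing with $I_w\to0$, which for disks is automatic, it
follows that
\be
I_v(q\to0)=\frac{(\phi_*')^2}{\rho_*}\,S_{cc}(q\to0),
\label{volume}
\ee
with $S_{cc}=\av{|\delta c|^2}/N$. The volume fraction is thus
hyperuniform only if the composition is, or if $\phi_*'=0$. This is an
athermal counterpart of the equilibrium relations of Bhatia and
Thornton~\cite{bhatia}, in which partial molar volumes also appear. It
suggests that $w$ and $v$ are hard to distinguish in mixtures whose
packing fraction depends weakly on composition.

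The distinction is nevertheless real. Fill each hole of a triangular
packing of unit disks, independently with probability $0<p<1$, with a disk
of diameter $2/\sqrt3-1$. In $d=3$, do the same with spheres of diameter
$\sqrt2-1$ in the octahedral holes of the fcc crystal. These packings are
jammed and have no rattlers. They have $\Delta=0$, because the large
particles alone are at maximal density~\cite{toth,hales}. Giving the small
particles zero weight in Eq.~(\ref{var}) shows that $\chi_T=0$ below the
first Bragg peak. Yet $I_v(0)=\rho x_2v_2^2(1-p)>0$, where 2 labels the
small species.

Our approach also provides a notion of defect that refers to no lattice.
Call a cube a defect if its contents can be replaced admissibly by
particles of larger total partial volume. One possible replacement for a
cube of side $\ell>2$ is the part of an independent, nearly densest
packing that is centered inside the concentric cube of side $\ell-2$. If
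no cube of side $\ell$ is a defect, averaging gives
$(1-\Delta)\ell^d\ge(\ell-2)^d$, and so
\be
\Delta\le2d/\ell .
\label{defect}
\ee
Defect-free packings have $\Delta=0$. With this meaning of ``defect-free'',
and with $W$ as the density, the refined conjecture of Ref.~\cite{refined}
therefore holds in the plane for all size distributions. By contrast, the
main counterexample of Ref.~\cite{klatt} removes two spheres out of 36 with
probability $p$, so that $\Delta=p/18$. Its plateau can be written
$S(0)=2(1-p)\Delta/(1-\Delta)$, which has the same order in $\Delta$ as
Eq.~(\ref{main1}).

The volume fraction becomes the right variable when the composition is
optimized too. Let $\phi_{\max}$ be the supremum of $\phi$ over all
homogeneous packings with diameters in a given set. The derivations of
Eqs.~(\ref{main2}) and (\ref{defect}) used only that $w$ is bounded and
nonnegative, and that $\av{W}$ has supremum 1. They therefore apply to
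$w=v/\phi_{\max}$, with $\Delta=1-\phi/\phi_{\max}$. Defect-free now means
that no finite replacement increases the covered volume, which is known as
complete saturation~\cite{fkk,bowen}. We conclude that every homogeneous,
completely saturated packing of size disperse disks has a hyperuniform
area fraction.

These results have limits. They are upper bounds, with generous constants,
and do not show that the exponent in Eq.~(\ref{linear}) is exactly one. Nor
do they show that a given compression protocol reaches a small $\Delta$.
In three dimensions our proof of a vanishing compressibility needs a bound
on $\Omega$, such as Eq.~(\ref{cluster}), which we have not derived from
maximal density. Equation~(\ref{hall}) alone cannot suffice there. It is
obeyed by slightly displaced lattices, and for $d\ge3$ these need not be
hyperuniform~\cite{dereudre}. The special role of $d=2$ was established for
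displaced lattices, and for point patterns of finite Coulomb energy, in
Refs.~\cite{dereudre,huesmann}. At $\Delta=0$, Eq.~(\ref{main2}) states that
the long wavelength Coulomb energy of $\delta W$ is finite, which here
follows from dense packing alone.

In summary, we have bounded the compressibility of size disperse packings
in terms of their distance to maximal density, at any polydispersity. The
bound is linear in $q$ when correlations cluster, and densest disk packings
have vanishing compressibility with no further condition. The underlying
hyperuniform field is the density of partial volumes. The minimizing
weight in Eq.~(\ref{var}) can be extracted from existing data through the
convergent sequence (\ref{conv}), and comparing it with the composition
dependence of the jamming density would test how far this mechanism
governs ordinary jammed packings.

\end{document}
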